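# Artin monoids acting on convex sets of chambers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every convex set of chambers in a locally finite building carries a linear representation of the Artin monoid of the same type, obtained by counting galleries. For the chambers fixed by a root element, this yields the reduction at $t=0$ of the Lawrence–Krammer representation, for every simply laced diagram. For suitable products of commuting root elements, it yields the scalar versions of the monoid representations of Cohen, Gijsbers and Wales, and their poset records the relative positions of Borel orbits. As a consequence, divisibility of a positive braid by a generator, or by the Garside element, can be read off from convex hulls of galleries.

## 1. Introduction

Krammer's proof that braid groups are linear [K] rests on one observation. When a parameter $t$ is set to zero, positive braids act by matrices with non-negative entries. The same observation drives the extensions by Cohen and Wales [CW], Digne [D] and Paris [P]. Cohen, Gijsbers and Wales [CGW] found further monoid representations of this shape, in which roots are replaced by admissible sets of orthogonal roots. In these papers the matrices are written down and the braid relations are checked by cases. Here we show that the non-negative entries count galleries in a building, and that the braid relations express convexity.

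Let $M$ be a finite simple graph, viewed as a simply laced Coxeter diagram. Write $W$ for its Weyl group, with simple reflections $r_i$, and $A^+$ for its Artin monoid, with generators $s_i$. Write $\Phi$ for the set of real roots, with simple roots $\alpha_i$ and $(\beta,\beta)=2$.

Fix a prime power $q$. Let $G$ be the split adjoint Kac–Moody group of type $M$ over $\mathbb F_q$, with root elements $x_\beta(a)$ and positive Borel subgroup $\mathbf B$. For spherical $M$ this is the group of $\mathbb F_q$-points of the adjoint Chevalley group. The chambers of its building are the cosets $g\mathbf B$.

For $u\in G$, let $K_u$ be the set of chambers fixed by $u$. For a real function $f$ on $K_u$, let $(T_if)(c)$ be the sum of $f(d)$ over the chambers $d\ne c$ of $K_u$ in the $i$-panel of $c$.

**Definition 1.** A set $S$ of mutually orthogonal roots is *narrow* if it consists of a single root, or if $M$ is spherical and every root is orthogonal to all but at most two members of $S$.

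For spherical $M$, the orbits of narrow sets are admissible by [CGW, Proposition 2.3]. They include all orbits in type $\mathrm A_n$ and all orbits of one or two roots.

Let $\mathcal B$ be the collection of those $W$-conjugates of a narrow set that consist of positive roots. Suppose that $B\in\mathcal B$ and $\alpha_i\notin B\cup B^\perp$. Following [CGW], we write $r_iB<B$ if the least height of a root in $r_iB\setminus B$ is smaller than the least height of a root in $B\setminus r_iB$.

**Theorem 1.1.**

(i) For every $u\in G$, the assignment $s_i\mapsto T_i$ defines a representation of $A^+$ on the functions on $K_u$.

(ii) Let $S$ be narrow and put $u=\prod_{\beta\in S}x_\beta(1)$. Then the orbits of the centralizer $C_G(u)$ on $K_u$ are indexed by $\mathcal B$. Their characteristic functions $e_B$ satisfy

$$
T_ie_B=\begin{cases}
0&\text{if }\alpha_i\in B,\\
q\,e_B&\text{if }\alpha_i\in B^\perp,\\
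e_{r_iB}&\text{if }r_iB<B,\\
(q-1)e_B+q\,e_{r_iB}&\text{if }r_iB>B.
\end{cases}\tag{1}
$$

(iii) Let $b\in A^+$ be represented by a positive word. Then $s_i$ is a left divisor of $b$ if and only if, for every gallery of that type, the convex hull of the gallery contains at least two chambers of the $i$-panel of its first chamber.

For a single root, (1) is the representation $\varphi$ of [C, §2.1] with parameters $(q-1,1,q,q)$. This is the Lawrence–Krammer representation at $t=0$. For spherical $M$, a rescaling turns (1) into the representation of [CGW] with its Hecke coefficients specialized to a character (Corollary 4.1).

The theorem does not settle the principal open questions of the subject. It proves neither the linearity of Artin groups of infinite type nor the linearity of braid groups over $\mathbb Z$. Part (ii) also leaves out the admissible orbits in which a reflection moves four roots.

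Borel orbits on nilpotent elements of height two were parametrized by orthogonal sets of roots by Melnikov [M] in type A. Gandini, Möseneder Frajria and Papi [GMP] did this for all types in characteristic zero. Proposition 3.2 is a group version of their parametrization. We prove it because we need it over finite fields and, for one root, in infinite type. Varieties of galleries were attached to positive braids by Broué and Michel [BM] and by Deligne [De]. What we add is the restriction to a convex set, and the identification of the resulting operators with those of [K, P, CGW]. Part (iii) combines this identification with a lemma of Hée.

Convex sets are treated in Section 2 and orbits in Section 3. The proof of the theorem is completed in Sections 4 and 5.

## 2. Convex sets of chambers

In this section the Coxeter diagram is arbitrary. Consider a building of that type with finite panels and Weyl distance $\delta$; see [AB] for background.

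A *gallery of type* $i_1\cdots i_l$ is a sequence of chambers $c_0,\dots,c_l$ with $\delta(c_{k-1},c_k)=r_{i_k}$. In particular, consecutive chambers are distinct. If $r_{i_1}\cdots r_{i_l}$ is a reduced expression for $w$, then a gallery of this type from $c$ to $d$ exists if and only if $\delta(c,d)=w$. It is then unique and minimal.

A set $K$ of chambers is *convex* if it contains every minimal gallery whose ends lie in $K$. For a function $f$ on such a set, put

$$
(T_if)(c)=\sum_{d\in K,\ \delta(c,d)=r_i}f(d).
$$

**Proposition 2.1.** The assignment $s_i\mapsto T_i$ extends to a representation $b\mapsto T_b$ of the Artin monoid. If $b=s_{i_1}\cdots s_{i_l}$, then the $(c,d)$-entry of $T_b$ is the number of galleries of type $i_1\cdots i_l$ from $c$ to $d$ that lie in $K$.

*Proof.* By the definition of matrix multiplication, the entries of $T_{i_1}\cdots T_{i_l}$ count these galleries. Suppose that the word is a reduced expression for $w$, and let $c,d\in K$. If $\delta(c,d)\ne w$, there is no such gallery. If $\delta(c,d)=w$, there is exactly one in the building, and it lies in $K$ by convexity. The product therefore depends only on $w$. The two sides of a braid relation are reduced expressions for the same element, so the braid relations hold. ∎

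**Lemma 2.2.** The set of chambers fixed by a type preserving automorphism is convex.

*Proof.* A minimal gallery is determined by its ends and its type. An automorphism that fixes the ends and preserves the type therefore fixes each of its chambers. ∎

These two results prove Theorem 1.1(i).

## 3. Orbits of products of root elements

We return to the group $G$. We use the Bruhat decomposition and the following standard facts [AB, T].

- If $(\alpha,\beta)\ge0$, then the root groups $U_\alpha$ and $U_\beta$ commute.
- A representative $n_\alpha$ of $r_\alpha$ conjugates $U_\beta$ to $U_{r_\alpha\beta}$.
- For $a\ne0$, we have $x_{-\beta}(a)\in U_\beta n U_\beta$ for a representative $n$ of $r_\beta$ in $\langle U_\beta,U_{-\beta}\rangle$.

Let $\mathcal S$ be the $W$-orbit of a narrow set. In this section signs are kept, so members of $\mathcal S$ may contain negative roots. For $S\in\mathcal S$, put $u_S=\prod_{\beta\in S}x_\beta(1)$, and let $X_S$ be the $\mathbf B$-conjugacy class of $u_S$.

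Every narrow set is conjugate to a set of simple roots. This is clear for a single root. In the spherical case, a root $\alpha$ in the span of $S$ satisfies $\sum_{\beta\in S}(\alpha,\beta)^2=4$. Narrowness then forces $\alpha\in\pm S$, so $\pm S$ is a parabolic subsystem. The signs can be adjusted by the reflections in the members of $S$.

As $G$ is adjoint, its torus therefore rescales the factors of $u_S$ independently. Hence $X_S$ contains every product $\prod_{\beta\in S}x_\beta(a_\beta)$ with all $a_\beta\ne0$. In particular, $n_\alpha^{-1}u_Sn_\alpha\in X_{r_\alpha S}$.

Let $\alpha$ be a simple root. Suppose that the numbers $(\alpha,\beta)$, for $\beta\in S$, take both signs. Then $M$ is spherical, and exactly two members $\beta,\gamma$ of $S$ are not orthogonal to $\alpha$. We name them so that $(\alpha,\beta)=1$ and $(\alpha,\gamma)=-1$, and put

$$
\varepsilon=\alpha+\gamma-\beta .
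$$

We have $(\varepsilon,\varepsilon)=2$ and $(\varepsilon,\alpha)=0$. Thus $\varepsilon$ is a root orthogonal to $\alpha$.

**Definition 2.** The set $S$ is *high at* $\alpha$ if $(\alpha,\beta)\ge0$ for all $\beta\in S$, or if both signs occur and $\varepsilon$ is positive.

When both signs occur, replacing $S$ by $r_\alpha S$ replaces $(\beta,\gamma)$ by $(\gamma+\alpha,\beta-\alpha)$, and hence $\varepsilon$ by $-\varepsilon$. Consequently, unless $\alpha\in S^\perp$, exactly one of $S$ and $r_\alpha S$ is high at $\alpha$.

**Lemma 3.1.** If $S$ is high at the simple root $\alpha$, then, for all $a\in\mathbb F_q$,

$$
n_\alpha^{-1}x_\alpha(a)^{-1}\,u_S\,x_\alpha(a)n_\alpha\in X_{r_\alpha S}.
$$

*Proof.* If all $(\alpha,\beta)$ are non-negative, then $x_\alpha(a)$ commutes with $u_S$, and the assertion follows.

Suppose that both signs occur. The roots $\alpha,\ \beta-\alpha,\ \varepsilon$ form a basis of a subsystem of type $\mathrm A_3$. In the corresponding image of $\mathrm{SL}_4$, the roots $\alpha,\beta,\gamma,\varepsilon$ belong to the matrix units $E_{12},E_{13},E_{24},E_{34}$, respectively. The matrix $1\pm E_{13}\pm E_{24}$ commutes with $1+aE_{12}+a'E_{34}$ for a suitable $a'=\pm a$. The other members of $S$ are orthogonal to the subsystem. Hence $x_\alpha(a)x_\varepsilon(a')$ commutes with $u_S$.

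Conjugating $u_S$ by $x_\alpha(a)$ thus has the same effect as conjugating it by an element of $U_\varepsilon$. This group is normalized by $n_\alpha$, and it lies in $\mathbf B$ because $\varepsilon$ is positive. The assertion follows. ∎

Fix $u=u_{S_0}$ for some $S_0\in\mathcal S$. We say that a chamber $g\mathbf B$ has *position* $S$ if $g^{-1}ug\in X_S$. The chambers of a given position form one orbit of $C_G(u)$.

**Proposition 3.2.** Every chamber has a unique position $S\in\mathcal S$. The chamber is fixed by $u$ if and only if $S$ consists of positive roots. If $S$ is high at $\alpha_i$, then the other $q$ chambers of its $i$-panel have position $r_iS$.

*Proof.* For a chamber of position $S$, choose its representative $g$ so that $g^{-1}ug=u_S$. The other chambers of its $i$-panel are the $gx_{\alpha_i}(a)n_{\alpha_i}\mathbf B$. The last assertion is therefore Lemma 3.1.

Let $P_i$ be the minimal parabolic subgroup of type $i$. The elements $u_S$ and $u_{r_iS}$ are conjugate under $P_i$, and at least one of $S$, $r_iS$ is high at $\alpha_i$. Hence

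$$
\text{the }P_i\text{-class of }u_S\text{ is }X_S\cup X_{r_iS}.\tag{2}
$$

The $P_i$ generate $G$, so the union of the $X_S$ is the whole conjugacy class of $u$. Thus every chamber has a position.

Let $\sigma_S$ be the product of the reflections in the negative members of $S$. The rank one subgroups of distinct members of $S$ commute, so $X_S\subseteq\mathbf B\sigma_S\mathbf B$. In particular, $X_S\subseteq\mathbf B$ if and only if $S$ has no negative member. This proves the assertion about fixed chambers.

For uniqueness, suppose that $X_S=X_{S'}$. By (2), we have $X_{r_iS}=X_{r_iS'}$ for every $i$. Hence $X_{wS}=X_{wS'}$, and so $\sigma_{wS}=\sigma_{wS'}$, for every $w\in W$.

The reflection $r_i$ changes the sign of no roots other than $\pm\alpha_i$. The equality $\sigma_{r_iS}=r_i\sigma_Sr_i$ therefore holds exactly when $\alpha_i\notin\pm S$. It follows that $\alpha_i\in\pm wS$ if and only if $\alpha_i\in\pm wS'$. Every root is conjugate to a simple root, so $\pm S=\pm S'$. Finally, $\sigma_S=\sigma_{S'}$ shows that the signs agree. Hence $S=S'$. ∎

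## 4. The monoid action

*Proof of Theorem 1.1(ii).* By Proposition 3.2, the orbits of $C_G(u)$ on $K_u$ are indexed by $\mathcal B$. Let $B\in\mathcal B$. The function $T_ie_B$ is supported on the $i$-panels that contain a chamber of position $B$, so we compute it on such a panel.

If $\alpha_i\in B$, then $B$ is high at $\alpha_i$. The other chambers of the panel have position $r_iB$, which contains $-\alpha_i$. They are not fixed by $u$, so $T_ie_B=0$.

If $\alpha_i\in B^\perp$, then all $q+1$ chambers have position $B$. Hence $T_ie_B=qe_B$.

In the remaining case, $r_iB\in\mathcal B$ and $r_iB\ne B$. We claim that $B$ is high at $\alpha_i$ if and only if $r_iB<B$. This is clear if the non-zero numbers $(\alpha_i,\beta)$ all have the same sign. If both signs occur, then $r_iB<B$ means

$$
\min(\operatorname{ht}\beta-1,\ \operatorname{ht}\gamma+1)<\min(\operatorname{ht}\beta,\ \operatorname{ht}\gamma).
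$$

This is equivalent to $\operatorname{ht}\beta\le\operatorname{ht}\gamma$, and hence to $\operatorname{ht}\varepsilon\ge1$. The claim follows.

The panel therefore has one chamber whose position is the larger of $B$ and $r_iB$, and $q$ chambers whose position is the smaller. If $B$ is the larger, this gives $T_ie_B=e_{r_iB}$. If $B$ is the smaller, it gives $T_ie_B=(q-1)e_B+qe_{r_iB}$. ∎

**Corollary 4.1.** Suppose that $M$ is spherical, and let $N_B$ be the number of chambers of position $B$. Put

$$
x_B=N_B^{-1/2}e_B,\qquad \tau_i=q^{-1/2}T_i,\qquad m=q^{-1/2}-q^{1/2}.
$$

In the four cases of (1), the vector $\tau_ix_B$ equals, respectively,

$$
0,\qquad q^{1/2}x_B,\qquad x_{r_iB},\qquad x_{r_iB}-mx_B .
$$

This is the representation of [CGW, Theorem 1.1], with every generator of the coefficient Hecke algebra sent to $q^{1/2}$.

*Proof.* If $r_iB<B$, counting panels gives $N_{r_iB}=qN_B$. Substitute this into (1). The number $h=q^{1/2}$ satisfies $h^2=1-mh$, so it does define a character of the Hecke algebra. ∎

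In particular, each downward step $B\mapsto r_iB$ in the poset of [CGW] multiplies the size of the orbit by $q$.

## 5. Divisibility

We use the following result of Hée, as stated and proved in [C, §2.2].

**Lemma 5.1.** Let $b\mapsto R_b$ be a homomorphism from $A^+$ to the monoid of binary relations on a set $\Omega$. Write $R_b(\Omega)$ for the set of $\beta$ such that $\beta R_b\gamma$ for some $\gamma$. Suppose that elements $\omega_i\in\Omega$ satisfy:

(a) $\omega_i\notin R_{s_i}(\Omega)$;

(b) $\omega_iR_{s_j}\omega_i$ for $j\ne i$;

(c) $\omega_iR_{s_j}R_{s_i}\omega_j$ whenever $i$ and $j$ are adjacent.

Then $s_i$ is a left divisor of $b$ if and only if $\omega_i\notin R_b(\Omega)$.

**Proposition 5.2.** Let $b\in A^+$ be represented by a positive word. If $s_i$ is not a left divisor of $b$, then some gallery of that type starting at $\mathbf B$ is fixed, chamber by chamber, by $x_{\alpha_i}(1)$.

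*Proof.* The building is the product of the buildings of the connected components of $M$, and $x_{\alpha_i}(1)$ acts trivially on the factors not containing $i$. We may therefore assume that $M$ is connected. Then all roots are conjugate.

Apply Theorem 1.1(ii) to $u=x_{\alpha_i}(1)$, so that $\mathcal B$ is identified with $\Phi^+$. Write $\beta R_b\gamma$ if $e_\beta$ occurs in $T_be_\gamma$. The coefficients in (1) are non-negative, so $b\mapsto R_b$ is a homomorphism.

Take $\omega_j=\alpha_j$ for every node $j$. Condition (a) holds because $e_{\alpha_j}$ never occurs on the right of (1) for the operator $T_j$. For $k\neq j$, the coefficient of $e_{\alpha_j}$ in $T_ke_{\alpha_j}$ is $q$ or $q-1$, which gives (b). For adjacent $j,k$, we have $T_kT_je_{\alpha_k}=qe_{\alpha_j}$, which gives (c).

By Lemma 5.1, $e_{\alpha_i}$ occurs in some $T_be_\gamma$. The chamber $\mathbf B$ has position $\{\alpha_i\}$, so $(T_be_\gamma)(\mathbf B)>0$. Proposition 2.1 now provides the gallery. ∎

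*Proof of Theorem 1.1(iii).* A braid move on the type of a gallery replaces a minimal subgallery by another minimal gallery with the same ends. It changes neither the first chamber nor the convex hull.

Suppose that $s_i$ is a left divisor of $b$. Then braid moves turn any gallery of the given type into one whose type starts with $i$. Its first two chambers lie in the original convex hull and in the same $i$-panel.

Suppose that $s_i$ is not a left divisor of $b$, and take the gallery of Proposition 5.2. By Lemma 2.2, its convex hull is fixed by $x_{\alpha_i}(1)$. By Proposition 3.2, the only chamber fixed by this element in the $i$-panel of $\mathbf B$ is $\mathbf B$ itself. ∎

**Corollary 5.3.** Suppose that $M$ is spherical, with Garside element $\Delta$. For a positive word representing $b$, the following are equivalent.

(i) $\Delta$ divides $b$.

(ii) The convex hull of every gallery of that type contains two opposite chambers.

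(iii) No gallery of that type is fixed, chamber by chamber, by a non-trivial unipotent element.

*Proof.* If (i) holds, braid moves bring a reduced word for the longest element of $W$ to the front. This gives (ii). The stabilizer of two opposite chambers is a torus, so (ii) and Lemma 2.2 give (iii). If (i) fails, then some $s_i$ is not a left divisor of $b$, because $\Delta$ is the least common multiple of the $s_i$. Proposition 5.2 then shows that (iii) fails. ∎
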